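\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{liftingtheorem}{Lifting Theorem}
\numberwithin{equation}{section}

\title{Lattices on right-angled buildings from symmetries of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas described the covolumes of lattices acting on a right-angled building,
and found towers of uniform and of nonuniform lattices. We give a short proof
of her theorem which uses neither complexes of groups nor existence theorems
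for tree lattices. The lattices are obtained by lifting explicit groups of
symmetries of bipartite graphs. We also remove one hypothesis, and determine
exactly when the formula for uniform covolumes remains valid for lattices
which do not preserve types.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{lattice} in a locally compact group $G$ with Haar measure $\mu$ is a
discrete subgroup $\G$ whose \emph{covolume} $\mu(\G\bs G)$ is finite. It is
\emph{uniform} when $\G\bs G$ is compact. An infinite sequence of lattices
$\G_1<\G_2<\cdots$, each properly contained in the next, is a \emph{tower}.
One would like to know which numbers occur as covolumes, how many lattices
share a given covolume, and whether towers exist.

In a noncompact simple Lie group there is a positive lower bound on
covolumes, and this rules out towers. Automorphism groups of trees behave
quite differently (see Bass--Kulkarni~\cite{BK} and Bass--Lubotzky~\cite{BL}).
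Thomas~\cite{T06} showed that in these respects right-angled buildings
resemble trees. Our purpose is to prove her theorem in a short and direct way.

Let $(W,I)$ be a right-angled Coxeter system, with $I$ finite and Coxeter
matrix $(m_{k,l})$. Given integers $q_k\geq2$ for $k\in I$, let $X$ be the
building of type $(W,I)$ whose $\{k\}$--residues have $q_k$ chambers. Write
$G=\Aut(X)$ for the group of cellular isometries of $X$ which permute the
chambers, and $\Aut_0(X)$ for its type-preserving subgroup. As in~\cite{T06},
Haar measure is normalised so that the stabiliser of a chamber has
measure~$1$. This stabiliser permutes the faces of the chamber, and so induces
a group $D$ of permutations of $I$. Finally, let $q_{i_1}$ be the largest of
the $q_k$, and put
\[
\cV=\bigl\{\tfrac ab \bigm| a,b \text{ are positive integers and every prime
factor of $b$ is less than $q_{i_1}$}\bigr\}.
\]

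\begin{maintheorem}
With this notation, the following hold.
\begin{enumerate}
\item \textbf{\textup{Uniform covolumes.}} Suppose that $m_{i_1,j}=\infty$
for some $j\in I$.
\begin{enumerate}
\item The covolumes of the type-preserving uniform lattices in $G$ form the
set $\cV$. The covolumes of all uniform lattices in $G$ form this same set if
and only if every prime factor of $|D|$ is less than $q_{i_1}$.
\item If $q_{i_1}>2$ and $v\in\cV$, then the set of conjugacy classes of
uniform lattices of covolume $v$ is countably infinite.
\end{enumerate}
\item \textbf{\textup{Nonuniform covolumes.}} Suppose that $m_{i,j}=\infty$
and $q_i>2$ for some $i,j\in I$.
\begin{enumerate}
\item Every real number $v>0$ is the covolume of a nonuniform lattice in $G$.
\item For every $v>0$, the nonuniform lattices of covolume $v$ fall into
uncountably many commensurability classes.
\end{enumerate}
\item \textbf{\textup{Towers.}} Suppose that $m_{i,j}=\infty$ and $q_i>2$ for
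some $i,j\in I$.
\begin{enumerate}
\item $G$ contains a tower of uniform lattices.
\item $G$ contains a tower of nonuniform lattices.
\item If $q_i$ is composite, then $G$ contains a tower of uniform lattices
$\G_n$ with every quotient $\G_n\bs X$ isometric to a chamber.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

This statement differs from that of~\cite{T06} in two places. First, part~(2b)
is proved there under the further assumption $q_j>2$. Second, part~(1a) is
stated there for all uniform lattices, with no condition on $D$. That
condition cannot be dropped, because $G$ always has a uniform lattice of
covolume $1/|D|$. For Bourdon's building~\cite{Bo} with pentagonal chambers and
all $q_k=3$, this covolume is $\frac1{10}\notin\cV$. (The reduction to
type-preserving lattices in \cite[Section~3.1.1]{T06} needs $\cV$ to be closed
under division by an index, rather than multiplication.) Thus~(1a) gives the
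published formula in every case in which it is true. Our proof also applies
verbatim to $G=\Aut_0(X)$. There $D$ is trivial, so the formula needs no
qualification.

The proof in~\cite{T06} constructs a functor from graphs of groups to complexes
of groups, later generalised by Hughes~\cite{Hu}, and uses it to transport a
series of theorems on tree lattices. We recall these theorems, and say what
takes their place.

\medskip\noindent\textbf{Uniform covolumes}\qquad
For regular and biregular trees, the uniform covolumes were found by Rosenberg
\cite[Proposition~9.1.2 and Theorem~9.2.1]{Ro}. We instead write each element
of $\cV$ as the number of edges of a finite graph, divided by the order of a
group permuting some of its leaves. Our proof that no other denominators occur
is a shortened form of Thomas's local argument \cite{T06,T07}.

\medskip\noindent\textbf{Nonuniform covolumes}\qquad
For trees, (2a) is due to Bass--Lubotzky \cite[Theorem~4.3]{BL} and Rosenberg
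\cite[Theorem~8.2.2]{Ro}, and (2b) to Farb--Hruska~\cite{FH}. We borrow from
\cite[Section~4]{FH} the plan of realising a large covolume by an expansion in
digits, and then dividing it by a large integer. To separate commensurability
classes we use an exponent of convergence. This is a variant of the growth
invariants of~\cite{FH} which requires no metric on the quotient.

\medskip\noindent\textbf{Towers}\qquad
The towers in~\cite{T06} come from Bass--Kulkarni
\cite[Example~7.13 and Proposition~7.15]{BK} and Carbone--Rosenberg~\cite{CR}.
We obtain all three kinds, and the division just mentioned, by permuting
vertices which have the same neighbours. This wreath product construction is
in the spirit of the examples in~\cite{BK}, and is a familiar source of large
stabilisers in algebraic graph theory (see Praeger--Xu~\cite{PX}).

\medskip
All of these constructions take place in graphs. They are carried to the
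building by one statement, which we first give informally.

\begin{liftingtheorem}
Suppose that $m_{i,j}=\infty$. Let $Y$ be a connected bipartite graph whose
black vertices have valence $q_i$ or $1$, and whose white vertices have valence
$q_j$ or $1$. Then each group $H$ of colour-preserving automorphisms of $Y$
lifts to a subgroup of $\Aut_0(X)$, whose orbits and stabilisers on chambers
match those of $H$ on edges. Lifting preserves inclusions and indices.
\end{liftingtheorem}

The idea of working with two types $i$ and $j$, and leaving the others
inactive, is that of Thomas's functor. Lifting symmetries from a quotient is
classical for covering spaces, and Caprace--Vast~\cite{CV} use it to build
towers on products of trees. For complexes of groups it was developed by
Thomas~\cite{T12}, and applied to right-angled buildings by
Kubena--Thomas~\cite{KT}. The Lifting Theorem is an elementary instance of that
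principle, which we prove directly from the presentation of a graph product.

Section~\ref{s:background} recalls the covolume formula and the standard model
of $X$. Section~\ref{s:lifting} contains the precise form of the Lifting
Theorem and the construction used for towers. The Main Theorem is proved in
Section~\ref{s:proof}.

\section{Background}\label{s:background}

\subsection{Lattices and covolumes}

We use the following standard facts (see Serre~\cite{Se} and
\cite[Chapter~1]{BL}).

\begin{theorem}\label{t:covolume}
Let a locally compact group $G$, containing at least one lattice, act
transitively on a set $\Omega$ with compact open stabilisers of Haar
measure~$1$. A subgroup $\G\leq G$ is discrete if and only if its stabilisers
$\G_x$ are finite. In that case
\[
\mu(\G\bs G)=\sum_{x\in\G\bs\Omega}\frac1{|\G_x|},
\]
and $\G\bs G$ is compact if and only if $\G\bs\Omega$ is finite.
\end{theorem}

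If a subgroup $\G'\leq G$ contains a lattice $\G$ with finite index $n$, then
$\G'$ is a lattice of covolume $\mu(\G\bs G)/n$, and it is uniform exactly when
$\G$ is.

\subsection{Right-angled buildings}\label{ss:buildings}

For $k\in I$ let $C_k$ be a copy of $\Z/q_k\Z$, written multiplicatively. The
\emph{graph product} $P$ is the quotient of the free product of the $C_k$ by
the relations $[C_k,C_l]=1$ for $m_{k,l}=2$. The building $X$ is unique
(Haglund--Paulin \cite[Proposition~1.2]{HP}), and has the following model
(Davis~\cite{Da}). Its vertices of type $J$, for $J\subseteq I$ generating a
finite subgroup of $W$, are the cosets $x\langle C_k\mid k\in J\rangle$ in $P$.
Its simplices are the chains of such cosets, and the shape of a simplex is
determined by the types of its vertices. This complex is locally finite and
simply connected. Its chambers are the closed stars of the vertices $\{x\}$,
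so we identify the set of chambers with $P$. The $\{k\}$--residues are then the
cosets $xC_k$, which we call \emph{$k$--panels}.

It follows that $\Aut_0(X)$ is the group of those permutations of $P$ which,
for each $k$, permute the $k$--panels. The full group $G$ also acts faithfully
on $P$ and takes panels to panels, though it may change their types. Left
multiplication makes $P$ a uniform lattice in $G$, so Theorem~\ref{t:covolume}
applies with $\Omega=P$.

The stabiliser $G_x$ permutes the panels $xC_k$, and $D$ is the resulting group
of permutations of $I$. It does not depend on $x$, since $P$ is transitive on
chambers and preserves types. Elements of $D$ come from isometries of a
chamber, and preserve the numbers $m_{k,l}$ and $q_k$. Hence $D$ acts on the
group $P$ by permuting the factors $C_k$, and so acts on $X$ by cellular
isometries. The subgroup $P\rtimes D$ of $G$ is transitive on chambers with
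stabiliser $D$. It is therefore a uniform lattice of covolume $1/|D|$.

\section{The Lifting Theorem}\label{s:lifting}

For $p,q\geq2$, a \emph{$(p,q)$--graph} is a connected simple graph $Y$, with
vertices coloured black and white, such that each edge has one end of each
colour, each black vertex has valence $p$ or $1$, and each white vertex has
valence $q$ or $1$. Vertices of valence $1$ are \emph{leaves}. We write $E(Y)$
for the set of edges, and $\Aut(Y)$ for the group of colour-preserving
automorphisms. This group acts faithfully on $E(Y)$.

\subsection{Lifting automorphisms of graphs}

\begin{liftingtheorem}
Suppose that $m_{i,j}=\infty$, and let $Y$ be a $(q_i,q_j)$--graph. There are a
subgroup $L\leq\Aut_0(X)$, a surjective homomorphism $\phi\colon L\to\Aut(Y)$
and a surjection $\pi\colon P\to E(Y)$ with the following property. For every
$H\leq\Aut(Y)$, with preimage $\widetilde H=\phi^{-1}(H)$, the map $\pi$
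induces a bijection $\widetilde H\bs P\to H\bs E(Y)$, and $\phi$ restricts to
an isomorphism $\widetilde H_x\to H_{\pi(x)}$ for each $x\in P$.
\end{liftingtheorem}

\begin{proof}
Choose a cyclic order on the edges at each vertex of $Y$. Let a generator of
$C_i$ move every edge one step around its black end, let a generator of $C_j$
move every edge one step around its white end, and let the other $C_k$ act
trivially. Since $m_{i,j}=\infty$, each commutation relation of $P$ involves a
factor which acts trivially. So we have a right action of $P$ on $E(Y)$, and it
is transitive because $Y$ is connected. Fix an edge $e_0$ and put
$\pi(x)=e_0x$.

Call the panel $xC_k$ \emph{collapsed} if $\pi$ is constant on it. This happens
exactly when $k\notin\{i,j\}$, or the end of $\pi(x)$ corresponding to $k$ is a
leaf. Otherwise $\pi$ maps $xC_k$ bijectively onto the set of edges at that
end. Define a \emph{lift} of $h\in\Aut(Y)$ to be a map $g\colon P\to P$ such
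that, for all $x\in P$ and $k\in I$,
\begin{enumerate}
\item[(i)] $\pi(g(x))=h(\pi(x))$;
\item[(ii)] $g(xC_k)\subseteq g(x)C_k$; and
\item[(iii)] if $xC_k$ is collapsed, then $g(xs)=g(x)s$ for all $s\in C_k$.
\end{enumerate}

\smallskip\noindent
\emph{Claim. For each pair $(x,y)$ in the set
$Z=\{(x,y)\in P\times P\mid h(\pi(x))=\pi(y)\}$, exactly one lift of $h$ takes
$x$ to $y$.}
\smallskip

Let $(x,y)\in Z$ and $s\in C_k$. As $h$ preserves colours and valences, the
panels $xC_k$ and $yC_k$ are either both collapsed or both not collapsed. In
the first case put $s'=s$. In the second, let $s'$ be the unique element of
$C_k$ with $h(\pi(xs))=\pi(ys')$. In either case
\[
(x,y)\cdot s:=(xs,ys')
\]
lies in $Z$. This defines a right action of $C_k$ on $Z$, as is clear in the
first case and follows from uniqueness in the second. Note that $s'$ depends
only on $s$ and on the edge $\pi(x)$.

Now suppose $m_{k,l}=2$. Then one of $k$ and $l$, say $l$, lies outside
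$\{i,j\}$. An element $t\in C_l$ acts by $(x,y)\mapsto(xt,yt)$, and
$\pi(xt)=\pi(x)$. Hence for $s\in C_k$,
\[
((x,y)\cdot t)\cdot s=(xts,yts')=(xst,ys't)=((x,y)\cdot s)\cdot t.
\]
So the actions of the $C_k$ combine to an action of $P$ on $Z$. On the first
coordinate this action is right multiplication, so every orbit is the graph of
a map $P\to P$. Conditions (i)--(iii) say precisely that the graph of $g$ lies
in $Z$ and is invariant under every $C_k$, that is, that it is an orbit. Each
point of $Z$ lies in exactly one orbit, and the Claim follows.

A composite of lifts is a lift of the composite, and the identity of $P$ lifts
the identity of $Y$. So if a lift $g$ of $h$ takes $x$ to $y$, then by
uniqueness the lift of $h^{-1}$ taking $y$ to $x$ is inverse to $g$. By~(ii),
the lifts of all elements of $\Aut(Y)$ thus form a subgroup $L$ of $\Aut_0(X)$.
Since $\pi$ is onto, a lift $g$ determines $h$ by~(i), and we put $\phi(g)=h$.

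Existence in the Claim shows that $\phi$ is onto, and that two chambers lie in
one $\widetilde H$--orbit exactly when their images lie in one $H$--orbit. The
case $y=x$ of the Claim shows that $\widetilde H_x\to H_{\pi(x)}$ is a
bijection.
\end{proof}

Taking preimages under $\phi$ preserves inclusions and indices. Moreover,
Theorem~\ref{t:covolume} gives:

\begin{corollary}\label{c:covolume}
If $H\leq\Aut(Y)$ has finite edge stabilisers and
\[
\Vol(H):=\sum_{e\in H\bs E(Y)}\frac1{|H_e|}<\infty,
\]
then $\widetilde H$ is a type-preserving lattice in $G$ of covolume $\Vol(H)$.
It is uniform if and only if $H\bs E(Y)$ is finite.
\end{corollary}

\subsection{Twins}

Let $Y$ be a $(p,q)$--graph, and let $\La\leq\Aut(Y)$ have finite edge
stabilisers. For $d\geq2$, call white vertices $w_t$, indexed by $t\in\Z/d\Z$,
\emph{twins} for $\La$ if they have the same neighbours, have the same
stabiliser $F$ in $\La$, and lie in distinct $\La$--orbits. The group $F$ is
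finite, since $Y$ is locally finite. For a function $f\colon\La/F\to\Z/d\Z$,
define
\[
\tau_f(\lambda w_t)=\lambda w_{t+f(\lambda F)}
\qquad(\lambda\in\La,\ t\in\Z/d\Z),
\]
and let $\tau_f$ fix all other vertices. Then $\tau_f\in\Aut(Y)$, because it
fixes the black vertices and takes each white vertex to one with the same
neighbours. For a normal subgroup $N$ of finite index in $\La$, let $H_N$ be
the group generated by $\La$ and the $\tau_f$ with $f$ constant on
$N$--orbits.

\begin{lemma}\label{l:twins}
We have $[H_N:\La]=d^{[\La:NF]}$. If $\La$ is infinite and residually finite,
then some sequence $H_{N_1}<H_{N_2}<\cdots$ is strictly increasing.
\end{lemma}

\begin{proof}
There are $[\La:NF]$ orbits of $N$ on $\La/F$, so the $\tau_f$ in question form
a group $A_N$ of order $d^{[\La:NF]}$. Since
$\lambda\tau_f\lambda^{-1}=\tau_{f\circ\lambda^{-1}}$ and $N$ is normal, $\La$
normalises $A_N$. Since the $w_t$ lie in distinct $\La$--orbits,
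$A_N\cap\La=1$. Thus $H_N=A_N\rtimes\La$, which gives the index.

If $\La$ is infinite and residually finite, it has normal subgroups
$N_1>N_2>\cdots$ whose indices are finite and tend to infinity. Then
$H_{N_1}\leq H_{N_2}\leq\cdots$, and $[\La:N_nF]\geq[\La:N_n]/|F|\to\infty$.
So a subsequence is strictly increasing.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Throughout, $m_{i,j}=\infty$, and we abbreviate $p=q_i$ and $q=q_j$. In
Section~\ref{ss:uniform} we take $i=i_1$.

\subsection{Uniform covolumes}\label{ss:uniform}

\subsubsection{Proof of \textup{(1a)}}\label{sss:1a}

Let $\G$ be a uniform lattice. Assume either that $\G$ preserves types, or that
every prime factor of $|D|$ is less than $p$. Suppose $g\in\G$ has prime order
$\ell\geq p$ and fixes a chamber $x$. Under either assumption, $g$ preserves
each panel $xC_k$. It permutes the $q_k-1<\ell$ other chambers of that panel,
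and so fixes them. As the $C_k$ generate $P$, it follows that $g$ fixes every
chamber, a contradiction. By Cauchy's theorem, then, all prime factors of each
$|\G_x|$ are less than $p$. The covolume of $\G$ is a finite sum of terms
$1/|\G_x|$, so it lies in $\cV$. On the other hand, if $|D|$ has a prime factor
$\ell\geq p$, then the lattice $P\rtimes D$ of Section~\ref{ss:buildings} has
covolume outside $\cV$.

It remains to realise each $a/b\in\cV$ by a type-preserving uniform lattice. If
$Y$ is finite, then $\Vol(H)=|E(Y)|/|H|$ by the orbit--stabiliser theorem. So
by Corollary~\ref{c:covolume} we need a finite $(p,q)$--graph $Y$ and a group
$H\leq\Aut(Y)$ with $|E(Y)|/|H|=a/b$. If $p=2$, then $q=2$ and $b=1$, and we
take a path with $a$ edges and the trivial group. Assume from now on that
$p\geq3$.

Let $r\geq2$ and $0\leq s\leq r$ be integers. We build $Y$ in three steps.
\begin{itemize}
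\item Take a cycle with $r$ black and $r$ white vertices, alternating, and
attach $p-2$ new white vertices to each black one. There are now $r(p-1)$ white
vertices.
\item Attach black leaves until every white vertex has valence $q$. There are
now $r(p-1)q$ edges, and $r(p-1)q-rp\geq r(p-2)\geq r$ black leaves.
\item Choose $s$ of the black leaves, and attach a bunch of $p-1$ white leaves
to each.
\end{itemize}
The result is a $(p,q)$--graph with $(p-1)(rq+s)$ edges.

For a large integer $n$, take $r=\lceil 2^na/(q+1)\rceil$ and $s=2^na-rq$. Then
$r-q\leq s\leq r$, and $Y$ has $(p-1)2^na$ edges. Write $(p-1)2^nb$ as a
product of primes $\ell_1\cdots\ell_m$. Each of these is at most $p-1$. Since
$m$ grows linearly with $n$ and $s$ grows exponentially, we have $m\leq s$ for
all large $n$. For $t=1,\dots,m$, let $h_t\in\Aut(Y)$ cyclically permute
$\ell_t$ of the leaves in the $t$th bunch, and fix all other vertices. The
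$h_t$ have disjoint supports, so they generate a group $H$ of order
$(p-1)2^nb$. Thus $|E(Y)|/|H|=a/b$, as required.

\subsubsection{Proof of \textup{(1b)}}

The group $H$ just constructed fixes the edges of the cycle. So the largest
order of a chamber stabiliser in $\widetilde H$ is $|H|=(p-1)2^nb$. This order
is invariant under conjugation in $G$. By varying $n$, we therefore obtain
infinitely many conjugacy classes of uniform lattices of covolume $a/b$.

To finish, we check that the uniform lattices in $G$ form only countably many
conjugacy classes. Such a lattice $\G$ acts properly and cocompactly on a simply
connected complex, so it is finitely presented \cite[Corollary~I.8.11]{BH}.
This leaves countably many possibilities for the abstract group $\G$. Record
the finite stabiliser of one vertex from each orbit, thereby identifying the
vertices of $X$ with cosets in $\G$. Then record one simplex from each orbit,
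as a finite set of cosets labelled by their types. There are countably many
possible records. If two lattices have the same record, the resulting
equivariant bijection of vertices extends to an element of $G$ which conjugates
one to the other.

\subsection{Nonuniform covolumes}\label{ss:nonuniform}

Here $p\geq3$. Any tree $S$ with valences at most $3$ gives a $(p,q)$--graph
$Y(S)$, as follows. Colour the vertices of $S$ black, put a white vertex at the
midpoint of each edge, and attach leaves to bring these black and white
vertices up to valences $p$ and $q$. Number the new leaves at each vertex. A
group $\La$ of automorphisms of $S$ then acts on $Y(S)$ by preserving the
numbering. If $\La$ has finite vertex stabilisers, and a leaf $u$ of $S$ has
trivial stabiliser, then any two of the $p-1$ white leaves attached to $u$ are
twins for $\La$, with $d=2$ and $F=1$.

\subsubsection{Proof of \textup{(2a)}}\label{sss:2a}

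Let $\La=\bigoplus_{n\geq1}\Z/2\Z$, and let $\La_n$ be the sum of the first $n$
factors, with $\La_0$ trivial. Form the tree whose vertices are the cosets
$\lambda\La_n$ for $n\geq0$, with $\lambda\La_n$ joined to $\lambda\La_{n+1}$.
Its vertices have valence $1$ for $n=0$ and valence $3$ otherwise. Given
positive integers $a_0,a_1,\dots$, let $S$ be obtained by subdividing each edge
from $\lambda\La_n$ to $\lambda\La_{n+1}$ into $a_n$ edges. The group $\La$
acts on $S$, freely on the leaves, and the ray through $\La_0,\La_1,\dots$ is a
strict fundamental domain.

Put $c=p+q-2$. The orbits of edges of $Y(S)$ with stabiliser $\La_n$ are
represented by the following edges: $q$ at each of the $a_n$ white vertices
between $\La_n$ and $\La_{n+1}$; the $p-2$ leaf edges at each of the $a_n-1$
black vertices strictly between them; and the leaf edges at $\La_n$, of which
there are $p-1$ if $n=0$ and $p-3$ otherwise. So the number of these orbits is
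\begin{equation}\label{e:orbits}
ca_0+1\quad\text{if } n=0,\qquad\qquad ca_n-1\quad\text{if } n\geq1.
\end{equation}
There are no other orbits. As $|\La_n|=2^n$ and $\sum_{n\geq1}2^{-n}=1$, we get
$\Vol(\La)=c\sum_{n\geq0}a_n2^{-n}$.

Now let $v>0$, and fix any $\theta\in(0,1)$. Choose a subgroup $N\leq\La$ of
finite index so large that, with $M=2^{[\La:N]}$, the number
\[
\rho=\frac{Mv}{c}-\sum_{n\geq0}\lceil2^{\theta n}\rceil\,2^{-n}
\]
is positive. Expand $\rho=\sum_{n\geq0}\varepsilon_n2^{-n}$ in base $2$, with
$\varepsilon_0=\lfloor\rho\rfloor$ and $\varepsilon_n\in\{0,1\}$ for $n\geq1$,
and put
\begin{equation}\label{e:lengths}
a_n=\lceil2^{\theta n}\rceil+\varepsilon_n .
\end{equation}
Then $\Vol(\La)=Mv$, so by Corollary~\ref{c:covolume} the group
$\widetilde\La$ is a nonuniform lattice of covolume $Mv$. By
Lemma~\ref{l:twins}, applied to a pair of twin leaves, it has index $M$ in
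$\G_\theta:=\widetilde{H_N}$. Hence $\G_\theta$ is a nonuniform lattice of
covolume~$v$.

\subsubsection{Proof of \textup{(2b)}}

Two lattices are \emph{commensurable} if, after conjugating one of them in $G$,
their intersection has finite index in both. For a lattice $\G$ and a real
number $\sigma\geq0$, put
\[
\zeta_\G(\sigma)=\sum_{x\in\G\bs P}|\G_x|^{-\sigma}\;\leq\infty .
\]
This sum is unchanged by conjugating $\G$. If $\G'\leq\G$ has finite index $m$,
then each $\G$--orbit splits into at most $m$ orbits of $\G'$, and
$|\G_x|/m\leq|\G'_x|\leq|\G_x|$. Hence
\[
\zeta_\G(\sigma)\leq\zeta_{\G'}(\sigma)\leq m^{1+\sigma}\zeta_\G(\sigma).
\]
So the set of $\sigma$ for which the sum converges is a commensurability
invariant. For the lattice $\widetilde\La$ above, and therefore for
$\G_\theta$, this set is $(\theta,\infty)$, by \eqref{e:orbits},
\eqref{e:lengths} and the Lifting Theorem. The lattices $\G_\theta$ for
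$0<\theta<1$ thus have covolume $v$ and are pairwise incommensurable.

\subsection{Towers}

Suppose that an infinite, residually finite group $\La\leq\Aut(Y)$ satisfies
the hypotheses of Corollary~\ref{c:covolume} and has twins. The sequence in
Lemma~\ref{l:twins} then lifts to a tower in $G$, each term of which contains
the lattice $\widetilde\La$ with finite index. The terms are uniform if
$\La\bs E(Y)$ is finite, and nonuniform otherwise. So in each case it suffices
to exhibit $Y$ and $\La$.

\subsubsection{Proof of \textup{(3a)}}

Let $S$ be a bi-infinite path with one leaf attached at each vertex, and let
$\La=\Z$ act by translation. The action on $Y(S)$ is free, with finitely many
orbits of edges, and it has twins as in Section~\ref{ss:nonuniform}.

\subsubsection{Proof of \textup{(3b)}}

Take the graph $Y(S)$ and the group $\La=\bigoplus_{n\geq1}\Z/2\Z$ of
Section~\ref{sss:2a}. This group is infinite and residually finite.

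\subsubsection{Proof of \textup{(3c)}}

Write $p=dd'$ with $d,d'\geq2$. Let $\La=U*F$, where $U$ and $F$ are cyclic of
orders $d'$ and $q$. This group is infinite and virtually free, hence
residually finite. It acts simply transitively on the edges of its Bass--Serre
tree, which has black vertices $\lambda U$ of valence $d'$ and white vertices
$\lambda F$ of valence $q$. Replace each white vertex $\lambda F$ by $d$ copies
$(\lambda F,t)$, for $t\in\Z/d\Z$, each joined to all the neighbours of
$\lambda F$. The result is a $(p,q)$--graph $Y$. Let $\La$ act on $Y$ without
changing the coordinate $t$. Then the vertices $w_t=(F,t)$ are twins.

The group $\La$ acts freely on $E(Y)$ with $d$ orbits, one for each $t$. These
orbits are permuted cyclically by $\tau_f$ for the constant function $f=1$,
which lies in every $H_N$. So every $H_N$ is transitive on edges, and every
lattice in the tower is transitive on chambers. Since these lattices preserve
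types, each has quotient isometric to a chamber. This completes the proof of
the Main Theorem.\qed

\begin{thebibliography}{99}

\bibitem{BK} H Bass, R Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math.
Soc. 3 (1990) 843--902.

\bibitem{BL} H Bass, A Lubotzky, \emph{Tree lattices}, Progress in Mathematics
176, Birkh\"auser, Boston (2001).

\bibitem{Bo} M Bourdon, \emph{Immeubles hyperboliques, dimension conforme et
rigidit\'e de Mostow}, Geom. Funct. Anal. 7 (1997) 245--268.

\bibitem{BH} M\,R Bridson, A Haefliger, \emph{Metric spaces of non-positive
curvature}, Grundlehren series 319, Springer, Berlin (1999).

\bibitem{CV} P-E Caprace, J Vast, \emph{Ascending chains of irreducible
lattices, bi-reversible automata and affine arithmetic groups},
arXiv:2607.14856.

\bibitem{CR} L Carbone, G Rosenberg, \emph{Infinite towers of tree lattices},
Math. Res. Lett. 8 (2001) 469--477.

\bibitem{Da} M\,W Davis, \emph{Buildings are $\mathrm{CAT}(0)$}, from:
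``Geometry and cohomology in group theory (Durham, 1994)'', London Math. Soc.
Lecture Note Ser. 252, Cambridge Univ. Press (1998) 108--123.

\bibitem{FH} B Farb, G\,C Hruska, \emph{Commensurability invariants for
nonuniform tree lattices}, Israel J. Math. 152 (2006) 125--142.

\bibitem{HP} F Haglund, F Paulin, \emph{Constructions arborescentes
d'immeubles}, Math. Ann. 325 (2003) 137--164.

\bibitem{Hu} S Hughes, \emph{Graphs and complexes of lattices},
arXiv:2104.13728.

\bibitem{KT} A Kubena, A Thomas, \emph{Density of commensurators for uniform
lattices of right-angled buildings}, J. Group Theory 15 (2012) 565--611.

\bibitem{PX} C\,E Praeger, M-Y Xu, \emph{A characterization of a class of
symmetric graphs of twice prime valency}, European J. Combin. 10 (1989)
91--102.

\bibitem{Ro} G\,E Rosenberg, \emph{Towers and covolumes of tree lattices}, PhD
thesis, Columbia University (2001).

\bibitem{Se} J-P Serre, \emph{Cohomologie des groupes discrets}, from:
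``Prospects in mathematics'', Ann. of Math. Studies 70, Princeton Univ. Press
(1971) 77--169.

\bibitem{T06} A Thomas, \emph{Lattices acting on right-angled buildings},
Algebr. Geom. Topol. 6 (2006) 1215--1238.

\bibitem{T07} A Thomas, \emph{Covolumes of uniform lattices acting on
polyhedral complexes}, Bull. London Math. Soc. 39 (2007) 103--111.

\bibitem{T12} A Thomas, \emph{Existence, covolumes and infinite generation of
lattices for Davis complexes}, Groups Geom. Dyn. 6 (2012) 765--801.

\end{thebibliography}

\end{document}
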